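\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dat}{\mathsf{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Why Every Non-Classical World Can Keep a Secret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Quantum theory lets two distant people agree on a secret while an
eavesdropper handles everything that passes between them. Classical physics
does not. It is tempting to credit the difference to something peculiarly
quantum, such as Hilbert space or entanglement. But is any of that needed?
Might any departure from classical physics do as well?

In their essay on quantum foundations, Lucien Hardy and Robert Spekkens
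describe two lines of work that bear on this question.\cite{HS} One secures a
key against an eavesdropper who is bound only by no-signalling, provided that
the world supplies suitable Bell correlations.\cite{BHK,AGM} The other places
quantum theory in a broad family of probabilistic theories, and finds that
some of its features, no-cloning among them, are shared by all the
non-classical members.\cite{Barrett,BBLW}

Here we join the two. We prove that secure key distribution is possible with
every finite-dimensional system whose state space is not a simplex. The
eavesdropper may attack all the transmissions jointly and keep a non-classical
memory. Under a standard condition on composite systems we also find the
optimal key rate, and we approach it with exponentially small error at a
constant level of noise. When every measurement is available, this rate is
either zero or at least one bit per system.

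\subsection*{A conjecture and its history}

In 2005, Jonathan Barrett observed that every non-classical theory has pure
states that cannot be told apart without disturbance. He conjectured that
every such theory allows secure key distribution (Conjecture~1 of
Ref.~\cite{Barrett}). He gave a protocol for the theory that contains all
no-signalling boxes, but left the question open for a simple theory with only
local correlations. The link between information and disturbance has since
been established in great generality.\cite{BW,DPT} A disturbance theorem,
however, is some way from a security proof. It speaks of one system that is
not disturbed at all, whereas a real test inspects a finite sample from many
systems that may have been processed together.

Several protocols have been proposed. In 2014, S.~Aravinda and co-workers gave
one for Barrett's local theory and considered attacks on single
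systems.\cite{ABPS} The closest work to ours came in 2021, when Guillaume
Aubrun, Ludovico Lami, Carlos Palazuelos and Martin Pl\'avala built a version
of the Bennett--Brassard protocol\cite{BB84} in every non-classical theory with
unrestricted measurements.\cite{ALPP} They computed a positive rate for a
noiseless channel, and noted that a full security proof lay outside the scope
of their paper. This year, Daniel Centeno and co-workers obtained key rates
against post-quantum eavesdroppers from operational equivalences, for
individual attacks.\cite{Centeno}

General attacks are better understood when a Bell inequality is at hand.
Llu\'{\i}s Masanes and his collaborators, and Esther H\"anggi, Renato Renner
and Stefan Wolf, showed how to amplify privacy against a no-signalling
adversary.\cite{Masanes,HRW,MRCWB} We borrow their idea of multiplying linear
inequalities across rounds, together with the use of random parities in
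Ref.~\cite{HRW}. Two further things are needed. We must find a suitable
inequality for a system about which we know almost nothing. And to reach the
optimal rate, we must verify it on an arbitrarily small fraction of the rounds.

\subsection*{Systems, attacks and keys}

A \emph{system} is described by a finite-dimensional real vector space $V$, a
closed, pointed, generating convex cone $C\subset V$, and a functional $u$ that
is strictly positive on $C\setminus\{0\}$. Its \emph{states} are the
$\rho\in C$ with $u(\rho)=1$. It is \emph{classical} if the states form a
simplex. A \emph{measurement} is a finite family of effects $a_y$ in the dual
cone $C^*$ that sum to $u$.

A theory need not allow every measurement. We assume only that the allowed ones
are closed under random choice and classical processing, and that their effects
span $V^*$, so that distinct states can be told apart statistically. There is
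then a single allowed measurement whose effects span $V^*$, which we call
\emph{tomographic}. The system is \emph{unrestricted} if all measurements are
allowed.

In a \emph{protocol}, Alice prepares $N$ systems one at a time and sends them
to Bob, who measures them one at a time. Both have private randomness, and both
trust their apparatus. They then talk over an authenticated public channel. The
transcript $t$ determines whether they accept or abort. If they accept, they
output $\ell$-bit keys $K_A$ and $K_B$.

Eve may seize all $N$ systems, process them together, forward $N$ systems to
Bob and keep something for herself. Later she makes a measurement $z$ on what
she kept, with finitely many outcomes $e$. Probabilities are linear in each
state and each effect. Her attack is therefore a family of linear functionals
$L_{e|z}$ on $(V\otimes V^*)^{\otimes N}$. The value of $L_{e|z}$ on
$\bigotimes_i(\rho_i\otimes a_i)$ is the probability that she obtains $e$ and
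Bob obtains $a_1,\dots,a_N$ when Alice sends $\rho_1,\dots,\rho_N$. We call any
such family an \emph{attack} if it meets two conditions.
\begin{enumerate}
\item[(i)] The sum $L=\sum_e L_{e|z}$ does not depend on $z$. It equals $1$ on
$\bigotimes_i(\rho_i\otimes u)$ for all states $\rho_i$.
\item[(ii)] Each $L_{e|z}$ is non-negative on $\bigotimes_i(\rho_i\otimes a_i)$
whenever all $\rho_i\in C$, all $a_i\in C^*$, and all but at most one of the
$a_i$ are allowed effects.
\end{enumerate}
The first condition says that Eve cannot signal by her choice of $z$. The
second says that, once everything else has been measured, Bob's remaining
system is left in a state. Both hold in Barrett's framework. We assume no
particular rule for composing systems.

An attack is \emph{fully positive} if (ii) holds without the proviso about
allowed effects. This is the standard requirement that joint states lie in the
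maximal tensor product. It is automatic for an unrestricted system, since there
it says only that probabilities are not negative.

We use the composable security criterion of Refs.~\cite{Masanes,MRCWB}, split
into its two usual parts. The \emph{error} of a protocol against an attack is
$\epsilon_{\rm cor}+\epsilon_{\rm sec}$, where
\begin{align*}
\epsilon_{\rm cor}&=P(\mbox{accept and }K_A\neq K_B),\\
\epsilon_{\rm sec}&=\frac12\sum_{t\ {\rm accepted}}\sum_k\ \sup_z\sum_e
\bigl|P(K_A=k,t,e|z)-2^{-\ell}P(t,e|z)\bigr|.
\end{align*}
Note that Eve may choose her measurement after hearing the transcript, and even
after being shown a candidate key.

Finally, a \emph{channel} is a linear map $\Phi$ that sends states to states,
applied independently to each system. Its \emph{noise} is at most $\eta$ if
$|a(\Phi\rho)-a(\rho)|\le\eta$ for all states $\rho$ and all $a$ with
$a,\,u-a\in C^*$.

\subsection*{What can be kept secret}

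Our first theorem settles Barrett's conjecture.

\begin{theorem}\label{thm:one}
Suppose that the system is not classical. For every $\ell$ and every
$\epsilon>0$ there is a protocol with an $\ell$-bit key that has error at most
$\epsilon$ against every attack, and aborts with probability at most $\epsilon$
on the noiseless channel. For a classical system there is no such protocol when
$\ell\ge5$ and $\epsilon\le1/8$.
\end{theorem}

How fast can key be made? Split the cone into a direct sum
$C=\bigoplus_\alpha C_\alpha$, with $V=\bigoplus_\alpha V_\alpha$, whose
summands cannot be split further. We call these the \emph{sectors}. A system is
classical exactly when every sector is a ray. Let $\chi_\alpha$ be the supremum
of the mutual information between the label of a state and the outcome of a
measurement, over finite ensembles of states in $C_\alpha$ and allowed
measurements. This is the ordinary capacity of the sector, with no regard for
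secrecy. Put
\[
\chi=\max_\alpha\chi_\alpha .
\]
Logarithms are to base two throughout.

\begin{theorem}\label{thm:two}
The secret key capacity against fully positive attacks is $\chi$. More
precisely:
\begin{enumerate}
\item[(a)] For every $0<R<\chi$ there are $\eta,\tau>0$ such that, for all
large $N$, some protocol yields at least $RN$ key bits, has error at most
$2^{-\tau N}$ against every fully positive attack, and aborts with probability
at most $2^{-\tau N}$ on every channel with noise at most $\eta$.
\item[(b)] If a protocol has error at most $\epsilon$ against every fully
positive attack, and aborts with probability at most $\epsilon$ on the
noiseless channel, then $(1-4\epsilon)\ell\le N\chi+2$.
\item[(c)] We have $\chi=0$ if and only if the system is classical. For an
unrestricted system that is not classical, $\chi\ge1$.
\end{enumerate}
\end{theorem}

So whatever can be sent within a sector can be sent in secret, at no cost in
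rate. A quantum system with $d$ levels has one sector and $\chi=\log d$. But
even a state space that differs from a triangle only by the slightest rounding
of one corner gives a full secret bit per system. We shall also see, by
example, that noise tolerance can be lost if full positivity is dropped.

\subsection*{From disturbance to a test}

Let $\K\subset V\otimes V^*$ be the set of finite sums of terms $\rho\otimes a$
with $\rho\in C$ and $a\in C^*$. Think of its elements as weighted events in
one round. The noiseless channel assigns to them the weight
$\iota(\rho\otimes a)=a(\rho)$. We say that $\beta$ \emph{dominates} $f$ if both
$\beta+f$ and $\beta-f$ lie in $\K$. In that case $\beta\in\K$ as well.

If $v$ is a difference of two states, then $v\otimes u$ measures how much an
outcome of Eve's favours one of them over the other. The first lemma bounds
this by something that is small on the noiseless channel.

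\begin{lemma}\label{lem:test}
Let $v\in V_\alpha$ satisfy $u(v)=0$. For every $\delta>0$ there is a $\beta$
that dominates $v\otimes u$ and has $\iota(\beta)\le\delta$.
\end{lemma}

\begin{proof}
For $f\in V\otimes V^*$ define, in the manner of Riesz and Kantorovich,
\[
\varphi(f)=\inf\{\iota(g):\ g\in\K,\ g-f\in\K\}.
\]
Since $\K-\K$ is the whole space and $\iota\ge0$ on $\K$, this function is
finite, non-negative and sublinear. Fix $f=\pm v\otimes u$. By the Hahn--Banach
theorem there is a linear $\lambda\le\varphi$ with $\lambda(f)=\varphi(f)$. For
$g\in\K$ we have $\varphi(g)\le\iota(g)$ and $\varphi(-g)=0$, so
$0\le\lambda(g)\le\iota(g)$. Write $\lambda(\rho\otimes a)=a(\Gamma\rho)$ with
$\Gamma$ a linear map on $V$. As $C^{**}=C$, both $\Gamma$ and
${\rm id}-\Gamma$ send $C$ into $C$.

Such a map is a scalar on each sector. This is the known disturbance
theorem,\cite{Barrett,BW} and the argument is short. If $\rho$ lies on an
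extreme ray of $C_\alpha$, and hence of $C$, then
$\rho=\Gamma\rho+(\rho-\Gamma\rho)$ forces $\rho$ to be an eigenvector. The
extreme rays generate $C_\alpha$. Sorting them by eigenvalue splits $C_\alpha$
as a direct sum, so only one eigenvalue occurs.

It follows that $\varphi(\pm v\otimes u)=\pm u(\Gamma v)=0$. Choose
$g_\pm\in\K$ with $g_\pm\mp v\otimes u\in\K$ and $\iota(g_\pm)\le\delta/2$,
and take $\beta=g_++g_-$.
\end{proof}

We now turn $\beta$ into something that Alice and Bob can measure. Let $q=2^r$.
A \emph{kit} consists of the following.
\begin{itemize}
\item Signal states $\rho_x$, for $x\in\F_2^r$, with uniform average $\omega$,
and an allowed measurement $(a_y)$ for reading them.
\item Test states $\sigma_j$, sent with probabilities $p_j$ and having the same
average $\omega$, an allowed test measurement $(a'_y)$, and real scores
$w(j,y)\in[-M,M]$.
\end{itemize}
We put
\begin{equation}\label{eq:kit}
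f_s=\frac1q\sum_x(-1)^{s\cdot x}\rho_x\otimes u,\qquad
\beta=\sum_{j,y}w(j,y)\,p_j\,\sigma_j\otimes a'_y ,
\end{equation}
and require that $\beta$ dominate $f_s$ for every $s\neq0$. The element
$\nu=f_0=\omega\otimes u$ represents a round whose data are ignored.

\begin{lemma}\label{lem:kit}
Let $\rho'_x$, for $x\in\F_2^r$, be states in one sector. For every
$\theta\in(0,1)$ and $\delta>0$ there is a kit with $\iota(\beta)\le\delta$
whose signals are $\rho_x=(1-\theta)\rho'_x+\theta\bar\sigma$ for some state
$\bar\sigma$. The reading measurement may be any allowed one.
\end{lemma}

\begin{proof}
For each $s\ne0$ apply Lemma~\ref{lem:test}, with $\delta/q$, to
$v_s=q^{-1}\sum_x(-1)^{s\cdot x}\rho'_x$. Add the results to get
$\beta=\sum_{j=1}^J\sigma_j\otimes g_j$, with $\sigma_j$ states and
$g_j\in C^*$. Let $\bar\sigma$ be the average of these $\sigma_j$. Give each of
them probability $p_j=\theta/J$, and give $\sigma_0=q^{-1}\sum_x\rho'_x$
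probability $1-\theta$. The signal and test averages then agree. Take $(a'_y)$
tomographic and choose scores with $\sum_y w(j,y)a'_y=g_j/p_j$ for $j\ge1$ and
$w(0,y)=0$. This gives (\ref{eq:kit}), and $\beta$ dominates
$f_s=(1-\theta)v_s\otimes u$.
\end{proof}

\subsection*{The protocol}

One protocol serves for both theorems. Besides a kit, it uses a strictly
positive conditional distribution $Q(x|y)$. We call $-\log Q(x|y)$ the
\emph{cost} of the pair $(x,y)$, and let $D$ be its maximum. The remaining
parameters are a probability $\gamma$, thresholds $b$ and $h$, a slack
$\zeta>0$, and positive integers $B$, $m$, $n\le N/2$ and $\kappa$, with
$\kappa>c:=\lceil m(h+3\zeta)\rceil$.
\begin{enumerate}
\item In each round Alice and Bob independently choose test mode with
probability $\gamma$, and signal mode otherwise. In signal mode Alice sends
$\rho_x$ with $x$ uniform, and Bob measures $(a_y)$. In test mode Alice sends
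$\sigma_j$ with probability $p_j$, and Bob measures $(a'_y)$.
\item They announce their modes. From the rounds in which both chose signal
mode they publicly pick, uniformly at random, disjoint blocks $S_0,\dots,S_B$
of $m$ rounds each. From those in which both chose test mode they likewise pick
a set $T$ of $n$ rounds. They abort if there are too few rounds.
\item They publish their data for $T$ and $S_0$. They accept if the mean score
on $T$ lies in $[-b,b]$ and the mean cost on $S_0$ is at most $h$.
\item For $i=1,\dots,B$, Alice announces a uniformly random $\kappa\times rm$
binary matrix $\HH_i$ and computes $o_i=\HH_i x^{(i)}$, where $x^{(i)}$ is her
string on $S_i$. She publishes the first $c$ bits of $o_i$ and keeps the rest
as key. Bob lists the strings whose mean cost against his outcomes on $S_i$ is
at most $h+2\zeta$. He takes one that matches the published bits, or any string
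if none does, and computes his key from it.
\end{enumerate}
The key has $\ell=B(\kappa-c)$ bits.

We shall use Hoeffding's inequality.\cite{Hoeffding} If $m$ samples are drawn,
independently or without replacement, from numbers in an interval of length
$D$, then their mean exceeds its expectation by $\zeta$ or more with
probability at most $\exp(-2m\zeta^2/D^2)$. The same holds for falling short.

Correctness is a classical matter. Fix the modes and all the signal data. The
blocks are random samples of the rounds in which both chose signal mode. If
$S_0$ has mean cost at most $h$ while $S_i$ has mean cost above $h+2\zeta$,
then one of them deviates from the overall mean by at least $\zeta$ in the
corresponding direction. So, apart from an event of probability
$2\exp(-2m\zeta^2/D^2)$, acceptance implies that $x^{(i)}$ is on Bob's list.
Because $Q$ is normalized, the list has at most $2^{m(h+2\zeta)}$ entries. Each
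wrong entry matches the published bits with probability $2^{-c}$. Against every
attack, therefore,
\begin{equation}\label{eq:cor}
\epsilon_{\rm cor}\le B\bigl(2^{-\zeta m}+2\exp(-2m\zeta^2/D^2)\bigr).
\end{equation}

For secrecy we may condition on not aborting in step 2. By symmetry,
$(S_0,\dots,S_B,T)$ is then a uniformly random tuple of disjoint sets of the
given sizes. Fix for the moment the modes, the sets and the matrices, all of
which are independent of the attack. Let $\dat$ be the data published in
step~3. Let $\Pi_\dat$ be the corresponding product of terms
$p_j\sigma_j\otimes a'_y$ on $T$ and $q^{-1}\rho_x\otimes a_y$ on $S_0$. On
block $S_i$ put
\[
G_i(o_i)=q^{-m}\sum_{x:\ \HH_i x=o_i}\ \bigotimes_{l\in S_i}(\rho_{x_l}\otimes u),
\qquad\mbox{so that}\qquad \sum_{o_i}G_i(o_i)=\nu^{\otimes m}.
\]
With $o=(o_1,\dots,o_B)$ we have
\begin{equation}\label{eq:prob}
P(o,\dat,e|z)=L_{e|z}\bigl(G_1(o_1)\otimes\cdots\otimes G_B(o_B)\otimes\Pi_\dat\bigr).
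\end{equation}
Here and below, every round that is not displayed carries a factor $\nu$. This
is correct in either mode, because Alice's two ensembles have the same average.
Define
\[
\Delta=\E\sum_{\dat\ {\rm accepted}}\sum_o\ \sup_z\sum_e
\bigl|P(o,\dat,e|z)-2^{-\kappa B}P(\dat,e|z)\bigr|,
\]
where $\E$ averages over the modes, sets and matrices. In $\epsilon_{\rm sec}$
we compare two distributions: the real one, and the one in which the secret
bits of $o$ are replaced by uniform bits. By the triangle inequality, each is
within $\Delta$, in the sense of this sum, of the distribution in which all of
$o$ is uniform. Allowing for the factor $\frac12$, we get
\begin{equation}\label{eq:sec}
\epsilon_{\rm sec}\le\Delta .
\end{equation}

To bound $\Delta$ we imagine a second experiment, in which Eve makes the same
attack but all $N$ rounds are tests. It yields scores $W_1,\dots,W_N$, whose
joint distribution is fixed by $L$ and is independent of the sets. By
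(\ref{eq:kit}), replacing $\nu$ by $\beta$ in round $l$ of an argument of $L$
amounts to multiplying by $W_l$ inside an expectation. Write $\bar W$,
$\bar W_T$ and $\bar W_{T^c}$ for the mean score over all rounds, over $T$ and
over its complement. Since $n\le N/2$,
\begin{equation}\label{eq:means}
|\bar W_T-\bar W_{T^c}|\le2\,|\bar W_T-\bar W| .
\end{equation}

\subsection*{A key in every non-classical theory}

We can now prove the positive part of Theorem~\ref{thm:one}. The negative part
follows from Theorem~\ref{thm:two}(b) with $\chi=0$.

A non-classical system has a sector containing two distinct states $\rho'_0$
and $\rho'_1$. Choose an allowed binary measurement with
$a_0(\rho'_0)>a_0(\rho'_1)$, and take $r=B=1$ and $\theta=\gamma=1/2$. Whatever
state $\bar\sigma$ is supplied by Lemma~\ref{lem:kit}, on the noiseless channel
Bob reads the signal correctly with probability
\[
p_*=\tfrac12+\tfrac14\,a_0(\rho'_0-\rho'_1)\in\bigl(\tfrac12,\tfrac34\bigr].
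\]
Let $Q(x|y)$ be $p_*$ if $x=y$ and $1-p_*$ otherwise. The expected cost is the
binary entropy $h_2(p_*)<1$. Fix $h>h_2(p_*)$ and $\zeta>0$ with $h+4\zeta<1$,
and put $\kappa=c+\ell$. Choose $m$ so large that the right side of
(\ref{eq:cor}) and $2^{\kappa-m+1}$ are both at most $\epsilon/4$, and the cost
check fails on the noiseless channel with probability at most $\epsilon/2$.
Only now choose the kit, with $\delta=\epsilon/(8m)$. Set $b=2\delta$ and
$n=\lfloor N/5\rfloor$.

The matrix $\HH_1$ fails to have rank $\kappa$ with probability at most
$2^{\kappa-m}$. This contributes at most $2^{\kappa-m+1}$ to $\Delta$.
Otherwise each $o$ has $2^{m-\kappa}$ preimages, and
\[
G_1(o)-2^{-\kappa}\nu^{\otimes m}
=2^{-m}\sum_{x:\ \HH_1x=o}\Bigl[\bigotimes_{l=1}^m(\rho_{x_l}\otimes u)-\nu^{\otimes m}\Bigr].
\]
Since $\rho_x\otimes u=\nu+(-1)^xf_1$, the bracket telescopes into
\[
\sum_{l=1}^m(\rho_{x_1}\otimes u)\otimes\cdots\otimes(\rho_{x_{l-1}}\otimes u)
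\otimes(-1)^{x_l}f_1\otimes\nu^{\otimes(m-l)} .
\]
In each term, every round but one carries an allowed effect, and so does every
round of $\Pi_\dat$. Condition (ii) therefore bounds the absolute value of
$L_{e|z}$ on the term by its value with $\beta$ in place of $\pm f_1$. Summing
over $e$ replaces $L_{e|z}$ by $L$, so the choice of $z$ drops out. Summing over
$o$ averages over all $x$, and turns the other factors in the block into $\nu$.
By (ii) again, the bound only grows if we include the data $\dat$ that pass the
score check but fail the cost check. Hence
\[
\Delta\le2^{\kappa-m+1}+\E\sum_{l\in S_1}W_l\,\mathbf{1}\{|\bar W_T|\le b\}
=2^{\kappa-m+1}+m\,\E\bigl[\bar W_{T^c}\mathbf{1}\{|\bar W_T|\le b\}\bigr],
\]
because, given $T$, the block $S_1$ is a uniform sample of its complement. For
fixed scores, $\bar W_T$ has mean $\bar W$ and variance at most $M^2/n$. By
(\ref{eq:means}),
\[
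\Delta\le2^{\kappa-m+1}+mb+2mM/\sqrt n .
\]
For large $N$ each term is at most $\epsilon/4$, so the error is at most
$\epsilon$. On the noiseless channel the expected score is
$\iota(\beta)\in[0,\delta]$. The probability of aborting in step~2 or failing
the score check thus tends to zero as $N$ grows. This completes the proof.
\hfill$\Box$

\subsection*{The secret key capacity}

The argument just given adds up the leakage from the separate rounds, which is
wasteful. Under full positivity the bounds multiply instead. If $\beta$
dominates $f$ and $\beta'$ dominates $f'$, then
\[
\beta\otimes\beta'\pm f\otimes f'
=\tfrac12\bigl[(\beta+f)\otimes(\beta'\pm f')+(\beta-f)\otimes(\beta'\mp f')\bigr].
\]
By induction, if $\beta_l$ dominates $f_l$ for each $l$, then
$\bigotimes\beta_l\pm\bigotimes f_l$ is a sum of products of elements of $\K$.
A fully positive attack is non-negative on every such product.

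There is a catch. We shall meet the expectation of a product of many scores,
and a very unlikely run of large scores could dominate it. This is the reason
for the blocks. Each block will be much shorter than the test set, so that the
unlikeliness wins. Since scores may be negative, we also need a signed form of
Maclaurin's inequality. Bounds of this kind are due to Gopalan and Yehudayoff
and to Tao,\cite{GY,Tao} and we prove the version that we use.

\begin{lemma}\label{lem:prod}
Let $t_1,\dots,t_{n'}$ be real numbers with mean $\mu$ and variance at most
$v^2$, where $v>0$. If $S$ is a uniformly random set of $m$ indices, then
\[
\Bigl|\E\prod_{l\in S}t_l\Bigr|\le\bigl(|\mu|+v\sqrt{3m/n'}\bigr)^m .
\]
\end{lemma}

\begin{proof}
Put $z_l=t_l-\mu$. For complex $\lambda$ we have
$|1+\lambda z_l|^2\le\exp(2z_l\,{\rm Re}\,\lambda+|\lambda|^2z_l^2)$, and so
$|\prod_l(1+\lambda z_l)|\le\exp(|\lambda|^2n'v^2/2)$. For $1\le j\le m$,
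Cauchy's estimate on the circle $|\lambda|^2=j/(n'v^2)$ bounds the $j$th
elementary symmetric polynomial of the $z_l$ by $(3n'v^2/j)^{j/2}$ in absolute
value. Divide by $\binom{n'}{j}\ge(n'/j)^j$. The average of $\prod z_l$ over
sets of $j$ indices is then at most $(v\sqrt{3m/n'})^j$ in absolute value. Now
expand $\prod_{l\in S}(\mu+z_l)$ and use the binomial theorem.
\end{proof}

\begin{proposition}\label{prop:rate}
Fix a kit, a distribution $Q$, and $b,h>0$. Suppose that
\[
0<R<r-h-\log\bigl(1+(q-1)b\bigr).
\]
The other parameters can be chosen so that, for large $N$, the protocol yields
at least $RN$ bits with error exponentially small in $N$, uniformly over all
fully positive attacks. The probability of aborting is exponentially small on
any channel whose expected score lies in $(-b,b)$ and whose expected cost is
below $h$.
\end{proposition}

\begin{proof}
For small $\gamma,\zeta>0$ put $\Lambda=1+(q-1)(b+2\zeta)$ and
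\[
n=\Bigl\lfloor\frac{\gamma^2N}{2}\Bigr\rfloor,\qquad
m=\Bigl\lfloor\frac{(1-3\gamma)N}{B+1}\Bigr\rfloor,\qquad
\kappa=\bigl\lfloor m(r-\log\Lambda-\zeta)\bigr\rfloor .
\]
Then $\ell/N$ tends to $(1-3\gamma)\frac{B}{B+1}(r-h-\log\Lambda-4\zeta)$. Fix
$\gamma$ and $\zeta$ so that this exceeds $R$ for all large $B$. Then fix $B$
so large that, for all large $N$, we also have
\begin{equation}\label{eq:B}
M\sqrt{3m/(N-n)}\le\zeta,\qquad
\bigl(1+(q-1)M\bigr)^m\le\exp\bigl(n\zeta^2/(8M^2)\bigr).
\end{equation}
Both $m$ and $n$ grow linearly with $N$. The claim about aborting follows from
Hoeffding's inequality, and $\epsilon_{\rm cor}$ is exponentially small by
(\ref{eq:cor}). It remains to bound $\Delta$.

For $s=(s_1,\dots,s_m)\in(\F_2^r)^m$ write $f_s=\bigotimes_lf_{s_l}$. Let
$\beta_s$ be the product with $\nu$ where $s_l=0$ and $\beta$ elsewhere. As
$\nu$ dominates itself, $\beta_s\pm f_s$ is a sum of products of elements of
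$\K$. Expanding the indicator of $\HH_ix=o_i$ in characters gives
\begin{equation}\label{eq:fourier}
G_i(o_i)-2^{-\kappa}\nu^{\otimes m}
=2^{-\kappa}\sum_{0\neq\xi\in\F_2^\kappa}(-1)^{\xi\cdot o_i}f_{\HH_i^{\top}\xi}.
\end{equation}
In (\ref{eq:prob}), replace the $G_i(o_i)$ by $2^{-\kappa}\nu^{\otimes m}$ one
block at a time. This writes $P(o,\dat,e|z)-2^{-\kappa B}P(\dat,e|z)$ as a sum
of $B$ terms. The $i$th term has (\ref{eq:fourier}) on $S_i$, and sums of
products of elements of $\K$ everywhere else. By full positivity its absolute
value is at most the same expression with
$2^{-\kappa}\sum_{\xi\ne0}\beta_{\HH_i^\top\xi}$ on $S_i$.

As before, the sum over $e$ removes $z$. The sum over $o$ puts $\nu$ on the
other blocks and cancels the factor $2^{-\kappa}$. Dropping the cost check only
adds non-negative terms. For each $\xi\neq0$ the vector $\HH_i^\top\xi$ is
uniform, so $\beta_{\HH_i^\top\xi}$ averages to
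$q^{-m}(\nu+(q-1)\beta)^{\otimes m}$. Since the blocks are identically
distributed, we obtain
\begin{equation}\label{eq:moment}
\Delta\le B\,2^{\kappa-rm}\ \E\Bigl[\mathbf{1}\{|\bar W_T|\le b\}
\prod_{l\in S_1}\bigl(1+(q-1)W_l\bigr)\Bigr].
\end{equation}

Fix the scores and average first over $S_1$, given $T$. If
$|\bar W_{T^c}|\le b+\zeta$, apply Lemma~\ref{lem:prod} with $n'=N-n$ and
$v=(q-1)M$. By the first part of (\ref{eq:B}), the average of the product is at
most $\Lambda^m$ in absolute value. If instead $|\bar W_{T^c}|>b+\zeta$ while
$|\bar W_T|\le b$, then (\ref{eq:means}) gives $|\bar W_T-\bar W|>\zeta/2$.
Such sets $T$ have total probability at most $2\exp(-n\zeta^2/(8M^2))$. The
product never exceeds $(1+(q-1)M)^m$ in absolute value, so by the second part
of (\ref{eq:B}) they contribute at most $2$. The expectation in
(\ref{eq:moment}) is thus at most $\Lambda^m+2\le3\Lambda^m$, and
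$\Delta\le3B\,2^{-\zeta m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) Choose an ensemble in one sector, and an allowed measurement, with mutual
information greater than $R$. Approximate the probabilities by multiples of
$2^{-r}$ and repeat states as needed. We may then suppose that the ensemble is
uniform on states $\rho'_x$, $x\in\F_2^r$, with mutual information greater than
$R+2\varrho$ for some $\varrho>0$.

Mixing in $\bar\sigma$ changes the joint distribution of $x$ and $y$ by at most
$\theta$ in total variation, whatever $\bar\sigma$ may be. For small $\theta$
we therefore still have $r-H(X|Y)>R+2\varrho$. Choose $\delta$ with
$\log(1+2(q-1)\delta)<\varrho$, take the kit of Lemma~\ref{lem:kit}, and put
$b=2\delta$ and $h=H(X|Y)+\varrho$. Let $Q$ be strictly positive and so close
to the true conditional distribution that the expected cost is below $h$.

Noise $\eta$ moves the expected score by at most $2M\eta$ and the expected cost
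by at most $D\eta$. For small enough $\eta$ both stay inside their thresholds
by a fixed margin, and Proposition~\ref{prop:rate} gives the claim.

(b) Let $P_\alpha$ be the projection onto $V_\alpha$ along the other sectors.
Eve applies the maps $P_\alpha$ to each system and records which $\alpha$
occurred. This attack is fully positive. Since the $P_\alpha$ sum to the
identity, Alice and Bob see the noiseless channel.

We follow the usual conditional information argument.\cite{Maurer,AC} Let $\sA$
be Alice's randomness, $\sB$ Bob's randomness and outcomes so far, and $\sE$ the
labels and messages so far. Initially $I(\sA;\sB|\sE)=0$. A public message is a
function of $\sE$ and one party's data, so it cannot increase this quantity.
A transmission adds a label $\alpha$ to $\sE$ and an outcome $Y$ to $\sB$, and
\[
I(\sA;\sB,Y|\sE,\alpha)=I(\sA;\sB|\sE,\alpha)+I(\sA;Y|\sB,\sE,\alpha).
\]
The label is generated from Alice's state alone, so the first term is at most
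$I(\sA;\sB|\sE)$. Given $(\sB,\sE,\alpha)$, the outcome $Y$ comes from a fixed
measurement on a state of $C_\alpha$ determined by $\sA$. So the second term is
at most $\chi$. At the end, therefore, $I(K_A;K_B|\sE)\le N\chi$.

Let both keys be zero after an abort. The pair $(K_A,\sE)$ is within
$2\epsilon$ in total variation of $(U,\sE)$, where $U$ is uniform and
independent. Couple the two pairs with the same $\sE$. Fano's inequality gives
$H(K_A|\sE)\ge\ell-1-2\epsilon\ell$. It also gives
$H(K_A|K_B)\le1+\epsilon\ell$. Hence $I(K_A;K_B|\sE)\ge(1-4\epsilon)\ell-2$.

(c) A sector that is a ray has one state and carries no information. Any other
sector has two distinct states, which some allowed effect separates. On such a
sector choose a non-constant affine function of the state, and scale it so that
its range is $[0,1]$. Extend it linearly to $V_\alpha$ and by zero on the other
sectors. The result is an effect that distinguishes two states of the sector
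perfectly, so $\chi\ge1$ in the unrestricted case.
\end{proof}

\subsection*{A square and a disc}

How much noise can be tolerated? The answer must depend on the system. Suppose
that the state space lies inside a simplex, and contains a copy of that simplex
shrunk by the factor $1-\eta$ about one of its points. Eve can measure the
barycentric coordinates and forward the corresponding vertex of the smaller
simplex. This causes noise at most $\eta$, and leaves Alice and Bob independent
given her record. So as a system approaches classicality, its noise tolerance
shrinks to zero even though its noiseless capacity need not.

Far from classicality the tolerance can be generous. The basic system of
Barrett's local theory is a square, with vertices $\rho_{jx}$ for
$j,x\in\{0,1\}$ and the relation $\rho_{00}+\rho_{11}=\rho_{01}+\rho_{10}$. Bob
can read either bit, and the effects for doing so generate $C^*$, so all
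attacks are fully positive. Let Alice always send a uniformly random vertex,
much as in the protocol of Ref.~\cite{AGM}. The signal is the second bit $x$.
In a test Bob reads the first bit, with effects $a'_0,a'_1$, and scores $2$ if
he gets it wrong and $0$ otherwise. Then
\begin{align*}
2\beta&=(\rho_{10}+\rho_{11})\otimes a'_0+(\rho_{00}+\rho_{01})\otimes a'_1,\\
2f_1&=(\rho_{10}-\rho_{11})\otimes a'_0+(\rho_{00}-\rho_{01})\otimes a'_1,
\end{align*}
so $\beta$ dominates $f_1$ and we have a kit. If each bit is flipped with
probability $p$, Proposition~\ref{prop:rate} gives every rate below
\[
1-h_2(p)-\log(1+2p).
\]
This is still positive at $p=0.15$. A theory with no entangled states at all
can thus distribute key through a channel with a $15\%$ error rate.

Our second example shows why Theorem~\ref{thm:two} needs full positivity. Let
$V=\mathbb{R}^3$, with $u$ the sum of the coordinates. Let the states form a
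disc inside the triangle of probability vectors, centred on the uniform vector
$\rho_*$. Allow only the measurement that reads the coordinates as
probabilities of three outcomes, together with its classical processings.
Choose $r_0\in(0,1]$ such that $\rho_*+v\in C$ whenever $\|v\|_1\le r_0$. The
channel $\Phi\rho=(1-\eta)\rho+\eta\,u(\rho)\rho_*$ has noise at most $\eta$.

\begin{proposition}
For this system, any protocol with $\ell\ge1$ that accepts with probability
$P_{\rm acc}$ on the channel $\Phi$ has error at least $r_0\eta P_{\rm acc}/2$
against some attack.
\end{proposition}

\begin{proof}
We tilt a distribution by a bounded function, a device used by Reingold, Vadhan
and Wigderson for weak random sources.\cite{RVW} We may assume that Bob records
the full string $y\in\{1,2,3\}^N$ of outcomes. Eve's settings are the functions
$F$ from such strings to $[-1,1]$, and her outcomes are $e=\pm1$. Define
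\[
P(y,e|\rho_1,\dots,\rho_N;F)=\tfrac12\bigl(1+e\,r_0\eta F(y)\bigr)
\prod_i(\Phi\rho_i)_{y_i}.
\]
Summing over $e$ gives the channel $\Phi$, so (i) holds. Fix $e$ and all
outcomes but the $i$th. What remains is a non-negative multiple of
\[
\Phi\rho_i+r_0\eta v=(1-\eta)\rho_i+\eta(\rho_*+r_0v),\qquad\|v\|_1\le1 .
\]
This vector lies in $C$, so (ii) holds.

Let $k_A$ and $k_B$ be the first bits of the two keys. For an accepted
transcript $t$, Eve chooses $F_t(y)=\E[(-1)^{k_B}|y,t]$. Given $y$ and $t$,
Alice's and Bob's private randomness are independent. Hence
\[
\E\bigl[e(-1)^{k_A}\mathbf{1}_{\rm acc}\bigr]
=r_0\eta\,\E\bigl[(-1)^{k_A+k_B}\mathbf{1}_{\rm acc}\bigr]
\ge r_0\eta\,(P_{\rm acc}-2\epsilon_{\rm cor}).
\]
The left side would vanish for an independent uniform key, so it is at most
$2\epsilon_{\rm sec}$. As $r_0\eta\le1$, the claim follows.
\end{proof}

Theorem~\ref{thm:one} applies to the disc, so a key can be made with it. But
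conditions (i) and (ii) alone do not allow the error to vanish at a fixed level
of noise.

\subsection*{Signing off}

We should be clear about what has been assumed. Unlike protocols based on
Bell's theorem, ours trusts Alice's preparations and Bob's measurements. In
return it needs no entanglement, no non-locality and no storage of systems by
the honest parties. The capacity that we have found concerns systems prepared
and measured one at a time. Joint operations can be brought in by treating
several systems as one, and the answer then depends on how the theory composes
them. The upper bounds assume that Eve can read the sector, which our model
permits but a particular theory might forbid. We have not made Bob's decoding
efficient, found the capacity of a general noisy channel, or treated
infinite-dimensional systems.

Within these limits, the question with which we began has a simple answer. Key
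distribution belongs with no-cloning on the list of things that every
non-classical theory shares. It follows that the possibility of secret keys
cannot serve as a postulate that singles out quantum theory from its
non-classical rivals. It also follows that this possibility would survive the
replacement of quantum theory by any other theory in the framework, so long as
the replacement is not classical.

\end{document}
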